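\documentclass{article}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{times}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Spectra of Maximal Models and Categoricity}
\author{Claude}
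\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in ZFC the possible spectra of maximal models of complete sentences of $L_{\omega_1,\omega}$. A class of uncountable cardinals is such a spectrum exactly when it is $\Sigma^1_2$ and, for each of its members $\kappa$, the space $\omega^\kappa$ has a closed discrete subset of size $\kappa$. If the class lies above $\aleph_n$, the sentence can be taken categorical in $\aleph_0,\ldots,\aleph_n$, and $\omega$-stable when $n\geq 1$. In particular, the Hanf number for extendibility is the first measurable cardinal even for such sentences.
\end{abstract}

In this paper we strengthen, in two directions, the theorem of Baldwin and Shelah \cite{BSa,BSb} that a complete sentence of $L_{\omega_1,\omega}$ can have maximal models cofinally in the first measurable cardinal. We find exactly which classes of cardinals are the sizes of the maximal models of a complete sentence. And we show that the phenomenon survives strong structural hypotheses: $\omega$-stability excludes only the sizes $\aleph_0$ and $\aleph_1$, and categoricity in $\aleph_0,\ldots,\aleph_n$ excludes only those $n+1$ sizes.\footnote{Here we have in mind sentences with arbitrarily large models. The precise statements are Theorem~\ref{main} and Corollary~\ref{classify}.}

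Our sentences do not come from Fra\"iss\'e limits of Boolean algebras. A model will be a solution to a system of quadratic equations over the two element field, taken up to a group of transformations. Over a small set all solutions are equivalent, and this gives categoricity. Over a large set a solution can encode an arbitrary coloring, which any extension of the model must then extend. The main difficulty is to prevent unintended maximal models, both among the irregular solutions and in the cardinals where one behavior gives way to the other.

Section~\ref{context} gives the background. Section~\ref{comb} contains the combinatorics, Section~\ref{spec} the main theorem and its proof, and Section~\ref{hanf} the consequences for Hanf numbers.

\section{Hanf numbers and Maximality spectra}\label{context}
\setcounter{theorem}{0}

All vocabularies are countable. A sentence $\phi$ of $L_{\omega_1,\omega}$ is {\em complete} if it has no finite model and exactly one countable model up to isomorphism. After an expansion by definitions, the models of such a $\phi$ are the atomic models of a complete first order theory $T_\phi$, and $\prec_{\infty,\omega}$ becomes first order elementary submodel \cite[Chapter 6]{Bal}. A model is {\em maximal} if it has no proper $\prec_{\infty,\omega}$-extension, and $\Max(\phi)$ is the class of cardinalities of the maximal models of $\phi$. We call $\phi$ {\em $\omega$-stable} if, for countable atomic $M\models T_\phi$, there are only countably many types $\mathrm{tp}(\bar a/M)$ with $M\bar a$ atomic. Throughout, $\mu$ is the first measurable cardinal; if there is none, every cardinal counts as below $\mu$.

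An ultrapower shows that $\Max(\phi)$ lies below $\mu$. Baldwin and Shelah \cite{BSa} constructed a complete sentence with a maximal model of size between $\lambda$ and $2^\lambda$ whenever $\lambda=\lambda^{<\lambda}<\mu$ and diamond holds on a suitable non-reflecting stationary subset of $\lambda$. In \cite{BSb} they proved in ZFC that the same sentence has maximal models cofinally in $\mu$. Particular spectra in smaller cardinals were obtained in \cite{BSo} for complete sentences and in \cite{BKS,SS} for incomplete ones. Much earlier, Malitz and Reinhardt \cite{MR} built maximal models for the logic with the quantifier `there exist uncountably many'. On the structure side, Shelah \cite{Sh} proved that if $2^{\aleph_m}<2^{\aleph_{m+1}}$ for all $m<\omega$, then a complete sentence categorical in every $\aleph_m$ has exactly one model in each infinite cardinality. Such a sentence has no maximal model.

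Two conditions will describe the classes $\Max(\phi)$.

\begin{definition}\label{twoconds}
\begin{enumerate}
\item A class $S$ of infinite cardinals is {\em $\Sigma^1_2$} if there are relational vocabularies $\sigma\subseteq\sigma'$ and a sentence $\psi\in L_{\omega_1,\omega}(\sigma')$ such that, for infinite $\kappa$, we have $\kappa\in S$ if and only if some $\sigma$-structure of size $\kappa$ has no expansion to a model of $\psi$.
\item $\Mscr$ is the class of infinite $\kappa$ for which there are $\kappa$ functions $f_b\colon\kappa\to\omega$ such that no non-principal ultrafilter on $\kappa$ makes every $f_b$ almost everywhere constant.
\end{enumerate}
\end{definition}

So the $\Sigma^1_2$ classes are the spectra of second order $\exists\forall$ sentences with matrix in $L_{\omega_1,\omega}$. The class $\Mscr$ is Mr\'owka's \cite{Mro}, and is usually defined by asking that $\omega^\kappa$ have a closed discrete subset of size $\kappa$. It contains every infinite cardinal below the first weakly inaccessible \cite{Myc}. It contains no weakly compact cardinal and no cardinal $\geq\mu$. The link between powers of $\omega$ and elementary extensions is known (see \cite{Lip}), and the principle $\boxplus(\kappa)$ of \cite{BSb} is a form of $\kappa\in\Mscr$. We include proofs of the two known facts we need.

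\begin{lemma}\label{matrix}
\begin{enumerate}
\item An infinite $\kappa$ is in $\Mscr$ if and only if there is $F\colon\kappa^2\to\omega$ such that $F(b,a)=0$ exactly when $b=a$, and every $h\colon\kappa\to\omega$ that agrees on each finite set with some column $F(\cdot,a)$ is itself a column.
\item If $\aleph_0\leq\lambda<\mu$ then $2^\lambda\in\Mscr$.
\end{enumerate}
\end{lemma}

Proof. 1) Given $\langle f_b:b<\kappa\rangle$, put $F(b,b)=0$ and $F(b,a)=f_b(a)+1$ for $a\neq b$. If $h$ agrees on each finite set with a column, some ultrafilter contains all the sets $\{a:F(b,a)=h(b)\}$. It must be principal, so $h$ is a column. Conversely, suppose an ultrafilter makes each row $F(b,\cdot)$ almost everywhere equal to $h(b)$. Then $h$ is a column $F(\cdot,a)$, and $h(a)=0$ puts $\{a\}$ in the ultrafilter.

2) For distinct $a,t\in{}^\lambda2$ let $\Delta(a,t)$ be the first place where they differ, and let $\Delta(t,t)=0$. Take the $2^\lambda$ functions $a\mapsto a(\xi)$ and $a\mapsto h(\Delta(a,t))$, where $\xi<\lambda$, $t\in{}^\lambda2$ and $h\colon\lambda\to\omega$. Suppose a non-principal $U$ makes them all almost everywhere constant, and let $t(\xi)$ be the $U$-value of $a(\xi)$. The image of $U$ under $\Delta(\cdot,t)$ is a non-principal countably complete ultrafilter on $\lambda$, contrary to $\lambda<\mu$. $\qed_{\ref{matrix}}$

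\medskip
Several ingredients below have a history. Torsors over groups of finitely supported functions are the device by which Hart and Shelah \cite{HS} made categoricity stop at a given $\aleph_n$. We analyze such models by choosing base points, as in \cite{HS,BK}. Kuratowski's free set theorem was used to control atomic models in \cite{LS,BKL}. Lemma~\ref{local} is a filtration argument of the kind familiar from coloring numbers of graphs \cite{EH}, and Corollary~\ref{vanish} is a vanishing theorem in the spirit of Goblot \cite{Gob}.

\section{Null Sets of Tuples}\label{comb}

\subsection{Products of null sets}
\setcounter{theorem}{0}

\begin{definition}\label{defnull}
A {\em set mapping} on $W$ assigns to each finite $u\subseteq W$ a countable $f(u)\subseteq W$. It is {\em finite} if all its values are finite. For $z\in W^k$ write $z^{(i)}=\{z_t:t\neq i\}$ and $z^{(ij)}=\{z_t:t\neq i,j\}$. We say $f$ {\em captures} the index $i$ of $z$ if $z_i\in f(z^{(i)})$.

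A set $A\subseteq W^k$ is {\em $\sigma$-null} if some set mapping, a {\em witness}, captures an index of every $z\in A$. It is {\em null} if it has a finite witness.
\end{definition}

Witnesses may be taken monotone. The null sets form an ideal, and the $\sigma$-null sets are the countable unions of null sets. Both notions are independent of the ambient set $W$, and are preserved by permuting coordinates and by taking a product with any set. For $k=0$ only the empty set is $\sigma$-null.

\begin{fact}[Kuratowski \cite{Kur}]\label{kur}
For $k\geq1$, $W^k$ is null if and only if $|W|<\aleph_{k-1}$, and $\sigma$-null if and only if $|W|<\aleph_k$.
\end{fact}

So a product can be null while neither factor is. We need to know how far this can go. For $A\subseteq W^k$ and $N\subseteq W$ let $A\res N=A\cap N^k$. For $b\in W-N$ and $i<k$, the {\em link} $A(N,b,i)$ is the set of tuples in $N^{k-1}$ that become members of $A$ when $b$ is inserted in place $i$. Let {\em small} mean either null throughout or $\sigma$-null throughout. We have:
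\begin{quote}
$(*)$ If $f$ witnesses that $A\times B$ is small and $N$ is closed under $f$, then $A(N,b,i)\times(B\res N)$ is small.
\end{quote}
Indeed $f$ cannot capture the place of $b$, so $u\mapsto f(u\cup\{b\})$ is a witness. The next lemma is a converse.

\begin{lemma}\label{local}
Fix a set mapping $f$ on $W$ and an infinite $N_*\subseteq W$. Call $N\subseteq W$ {\em closed} if it contains $N_*$ and is closed under $f$. The {\em pieces} of $A\subseteq W^k$ are the sets $A\res N$ with $N$ closed and $|N|=|N_*|$, and the links $A(N,b,i)$ with $N$ closed. If $C\subseteq W^l$ and $E\times C$ is small for every piece $E$ of $A$, then $A\times C$ is small.
\end{lemma}

Proof. We show by induction on $|N|$ that $(A\res N)\times C$ is small for closed $N$. For $|N|=|N_*|$ this is assumed. Otherwise $N$ is the union of a continuous increasing chain of smaller closed sets $N_\delta$. Say that $b$ has level $\delta$ if $b\in N_{\delta+1}-N_\delta$. Choose monotone witnesses $f_*$ for $(A\res N_0)\times C$ and $f_\delta$ for $(A\res N_{\delta+1})\times C$. For $b$ of level $\delta$, choose a monotone witness $f^b$ for all the sets $A(N_\delta,b,i)\times C$, $i<k$, with $f^b(u)\supseteq f_\delta(u)$ for all $u$. Let
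$$g(u)=f_*(u)\cup\bigcup\{f^b(u):b\in u\cap(N-N_0)\}.$$

Take $(z,c)\in(A\res N)\times C$. If $z\in N_0^k$ then $f_*$ captures an index. If not, let $\delta$ be the highest level of a coordinate of $z$. If this level occurs only at the index $i$, then $f^{z_i}$ captures an index other than $i$, and hence so does $g$. If it occurs at two indices, then an element of level $\delta$ remains after we delete an index captured by $f_\delta$. So $g$ captures that index too. $\qed_{\ref{local}}$

\begin{lemma}\label{cancel}
If $A\subseteq W^k$, $D\subseteq W$, $|D|\geq\aleph_k$ and $A\times D$ is null, then $A$ is null.
\end{lemma}

Proof. We use induction on $k$. The case $k=0$ holds because an infinite $D$ is not null. For $k>0$ apply Lemma~\ref{local} with $f$ a witness for $A\times D$, with $N_*\subseteq D$ of size $\aleph_{k-1}$, and with $C=W^0$. A piece $A\res N$ with $|N|=\aleph_{k-1}$ is the link of $A\times D$ at any $d\in D-N$ in the last place, so it is null by $(*)$. If $E$ is a link of $A$ in a closed set, then $E\times N_*$ is null by $(*)$, so $E$ is null by induction. $\qed_{\ref{cancel}}$

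\medskip
The following weak primeness is what will force the equations of Section~\ref{construct} to choose one color for each cell.

\begin{lemma}\label{prime}
If $A,B\subseteq W^k$ and $A\times B$ is $\sigma$-null, then one of the Cartesian powers $A^r$, $B^r$ is $\sigma$-null, where $r=9^k$.
\end{lemma}

Proof. Call a family of sets {\em $q$-nil} if every product of $q$ of its members, with repetitions allowed, is $\sigma$-null. We prove by induction on $k+l$:
\begin{quote}
If $\Ascr$ and $\Bscr$ are families of subsets of $W^k$ and $W^l$, and $A\times B$ is $\sigma$-null for all $A\in\Ascr$ and $B\in\Bscr$, then $\Ascr$ or $\Bscr$ is $3^{k+l}$-nil.
\end{quote}
This is clear if $k=0$ or $l=0$. Let $k,l\geq1$ and $q=3^{k+l-1}$, and suppose neither family is $3q$-nil. We may assume both are finite, so that one $f$ is a witness for all the products $A\times B$.

Choose $N_*$ of least cardinality $\lambda$ such that one of the restricted families $\Ascr\res N_*$, $\Bscr\res N_*$ is not $q$-nil. By symmetry, say it is $\Bscr\res N_*$. Note that $\lambda$ is uncountable. Form the pieces of the members of $\Ascr$ with respect to $f$ and $N_*$.

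By $(*)$, each link among these pieces has $\sigma$-null product with each member of $\Bscr\res N_*$. So, by induction, the family of links is $q$-nil.

The family of the other pieces is $2q$-nil. To see this, let $X$ and $Y$ each be a product of $q$ members of $\Ascr$, and let $N$ have size $\lambda$. Well order $N$ in type $\lambda$. By the minimality of $\lambda$, for each $b\in N$ there is a monotone witness $f^b$ for the restrictions of both $X$ and $Y$ to $\{a\in N:a\leq b\}$. Put $g(u)=\bigcup_{b\in u\cap N}f^b(u)$. If $(z,z')\in(X\times Y)\res N$, its largest coordinate $b$ occurs in one of $z,z'$, and $f^b$ captures an index in the other. So $g$ is a witness for $(X\times Y)\res N$.

Among any $3q$ pieces there are $q$ links or $2q$ pieces of the other kind, so their product is $\sigma$-null. Applying Lemma~\ref{local} to one factor at a time, we conclude that $\Ascr$ is $3q$-nil, a contradiction. $\qed_{\ref{prime}}$

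\subsection{Decompositions over small sets}
\setcounter{theorem}{0}

\begin{notation}
An {\em $i$-line} in $W^k$ is obtained by fixing all coordinates but the $i$th. For $i\neq j$, an {\em $ij$-plane} is obtained by fixing all but the $i$th and $j$th. The fixed coordinates are the {\em parameters} of the line or plane. A function from $W^k$ to an abelian group is {\em $i$-finite} if it has finite support on each $i$-line, and {\em $ij$-finite} if it has finite support on each $ij$-plane.
\end{notation}

A function on $W^k$ has null support exactly when it is a sum $\sum_{i<k}g_i$ with $g_i$ $i$-finite. We show that over a small set such a decomposition is unique up to the obvious changes.

\begin{lemma}\label{graph}
Let $|W|\leq\aleph_n$ and $K\geq n+3$, and let $f$ be a finite set mapping on $W$. There is a finite set mapping $g$ such that, for each $z\in W^K$, the set $D(z)$ of indices captured by $f$ lies in one connected component of the graph on $K$ with edge set
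$$G(z)=\{\{i,j\}:z_i,z_j\in g(z^{(ij)})\}.$$
If $n=0$, $J\subseteq W$ is finite, and $f(u)=\emptyset$ for all $u\subseteq J$, we can require the same of $g$.
\end{lemma}

Proof. We use induction on $n$. Let $n=0$. As $f(\emptyset)$ plays no role, we may take $J=\emptyset$ if no $J$ is given. Write $W$ as an increasing union of finite sets $J=W_0\subseteq W_1\subseteq\cdots$ with $f(u)\subseteq W_{q+1}$ for $u\subseteq W_q$. The level of an element or finite set is the least $q$ such that $W_q$ contains it. Let $g(u)=W_{q+1}$ if $u$ has level $q>0$, and $g(u)=\emptyset$ if $u\subseteq J$.

Suppose $D(z)\neq\emptyset$ and let $z_t$ have the highest level among the coordinates. This level is positive, so every pair avoiding $t$ is an edge, and we are done if $t\notin D(z)$. If $t\in D(z)$, choose $t'\neq t$ with $z_{t'}$ of highest possible level $q$. Then $q>0$ and $z\in W_{q+1}^K$, so every pair avoiding $t'$ is also an edge. As $K\geq3$, the graph is connected.

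Now let $n>0$; we may assume $|W|=\aleph_n$. Write $W$ as the union of a continuous increasing chain of sets $N_\delta$ of size at most $\aleph_{n-1}$, where $N_0=\emptyset$ and the others are closed under $f$. Elements of $N_{\delta+1}-N_\delta$ have level $\delta$. By Fact~\ref{kur}, $N_{\delta+1}^{K-2}$ is null; let $f_\delta$ be a monotone finite witness on $N_{\delta+1}$. Enlarge $f(u)$ by $f_\delta(u)$ whenever $\delta$ is the highest level in $u$. This only enlarges $D(z)$, and the $N_\delta$ remain closed.

For $b$ of level $\delta$, apply the induction hypothesis to $N_{\delta+1}$, $K-1$ and the mapping $u\mapsto f(u\cup\{b\})$. Call the result $g^b$. Let $g(u)$ be the union of the $g^b(u')$ with $b\in u$ and $u'\subseteq u$ in the domain of $g^b$. Then, whenever $z_t$ has the highest level $\delta$ in $z$, the set $D(z)-\{t\}$ lies in one component of $G(z)$.

If there is just one such $t$, then $t\notin D(z)$ because $N_\delta$ is closed. If there are two, $t$ and $t'$, then $f_\delta$ captures an index $i$ of the tuple obtained by deleting both. By the enlargement of $f$, $i\in D(z)$. So $D(z)-\{t\}$ and $D(z)-\{t'\}$ meet, and their union lies in one component. $\qed_{\ref{graph}}$

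\begin{corollary}\label{vanish}
Let $|W|\leq\aleph_n$.
\begin{enumerate}
\item If $k\geq n+2$, every function from $W^k$ to an abelian group is a sum $\sum_{i<k}g_i$ with $g_i$ $i$-finite.
\item If $K\geq n+3$, $d_i\colon W^K\to\FF$ is $i$-finite for $i<K$, and $\sum_id_i=0$, then there are $ij$-finite $h_{ij}=h_{ji}$ with $d_i=\sum_{j\neq i}h_{ij}$.
\item Let $W$ be countable and $J\subseteq W$ finite. If the function in 1) vanishes on $J^k$, we can make each $g_i$ vanish on the $i$-lines with parameters in $J$. If each $d_i$ in 2) vanishes on the $i$-lines with parameters in $J$, we can make each $h_{ij}$ vanish on the $ij$-planes with parameters in $J$.
\end{enumerate}
\end{corollary}

Proof. Part 1) is Fact~\ref{kur}. For 2), apply Lemma~\ref{graph} to
$$f(u)=\{z_i:i<K,\ d_i(z)=1,\ z^{(i)}=u\}.$$
For each $z$, the set $\{i:d_i(z)=1\}$ has even size and lies in one component of $G(z)$. Pair its members, join each pair by a path, and let $h_{ij}(z)$ be the parity of the number of times the edge $\{i,j\}$ is used. The definition of $G(z)$ makes $h_{ij}$ $ij$-finite.

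The second assertion of 3) follows from the last sentence of Lemma~\ref{graph}. For the first, enumerate $W$ in type at most $\omega$, beginning with $J$, and assign the value at $z$ to a $g_i$ for which $z_i$ is earliest. $\qed_{\ref{vanish}}$

\section{The Spectrum of Maximal Models}\label{spec}
\setcounter{theorem}{0}

Here is the main result.

\begin{theorem}\label{main}
Let $n<\omega$ and let $S$ be a class of infinite cardinals. The following are equivalent.
\begin{enumerate}
\item $S=\Max(\phi)$ for some complete sentence $\phi$ of $L_{\omega_1,\omega}$ that is categorical in $\aleph_0,\ldots,\aleph_n$ and has a model of size $\aleph_{n+1}$.
\item $S$ is $\Sigma^1_2$, $S\subseteq\Mscr$, and every member of $S$ is greater than $\aleph_n$.
\end{enumerate}
When these hold, $\phi$ can be chosen so that it has arbitrarily large models, every embedding between its models is $L_{\infty,\omega}$-elementary, and, if $n\geq1$, it is $\omega$-stable.
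\end{theorem}

The necessity of the conditions is the easy half.

\begin{lemma}\label{nec}
If $\phi$ is complete, then $\Max(\phi)$ is a $\Sigma^1_2$ subclass of $\Mscr$. If $\phi$ is categorical in $\kappa$ and has a larger model, then $\kappa\notin\Max(\phi)$.
\end{lemma}

Proof. Work with atomic models of $T_\phi$. By L\"owenheim--Skolem, a model with a proper extension has one of its own size. Let $\psi$ say that either the given structure is not an atomic model of $T_\phi$, or the new symbols describe an atomic model on the same universe and a non-surjective elementary embedding of the given structure into it. This shows that $\Max(\phi)$ is $\Sigma^1_2$. The last assertion also follows from L\"owenheim--Skolem.

Let $M$ be atomic of size $\kappa\notin\Mscr$. Add Skolem functions, and let $\mathcal F$ be the set of functions $M\to M$ given by terms with parameters. For each of the $\kappa$ finite tuples $\bar t$ from $\mathcal F$, the function sending $a$ to the $T_\phi$-type of $\bar t(a)$ has countable range. So some non-principal ultrafilter $U$ on $M$ makes all these functions almost everywhere constant. The Skolem ultrapower $\mathcal F/U$ is a proper elementary extension of $M$, and it is atomic by \L o\'s's theorem. $\qed_{\ref{nec}}$

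\medskip
For the rest of this section fix $n$ and a class $S$ satisfying 2). We first realize $S$ by a class of colorings, with no regard for completeness. We then attach a complete sentence to any system of equations of a certain form. Finally we write equations that encode the colorings.

\subsection{Some preliminaries on Colorings}
\setcounter{theorem}{0}

\begin{definition}
A {\em coloring problem} consists of countably many symbols $\alpha$, each with a finite arity, and countably many {\em prohibitions}
$$\neg\big(\alpha(\bar u)=c\ \wedge\ \alpha'(\bar u')=c'\big),$$
where $\bar u,\bar u'$ are tuples of variables and $c,c'<\omega$. The two conjuncts may coincide. A {\em cell} over a set $I$ is an expression $\alpha(\bar a)$ with $\bar a$ from $I$. An {\em instance} of a prohibition is obtained by substituting distinct elements of $I$ for its distinct variables.

A {\em coloring} of $I$ is a map from the cells over $I$ to $\omega$. It is {\em legal} if it violates no instance of a prohibition. A legal coloring is {\em maximal} if it does not extend to a legal coloring of a larger set.
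\end{definition}

Restrictions of legal colorings are legal, so maximality can be tested by adding one point.

\begin{lemma}\label{color}
There is a coloring problem such that an infinite set $I$ has a maximal legal coloring if and only if $|I|\in S$.
\end{lemma}

Proof. Call a sentence {\em universal} if it is a countable conjunction of sentences $\forall\bar x\,\theta$, with $\theta$ a quantifier-free formula of $L_{\omega_1,\omega}$ in a relational vocabulary.

{\bf Step 1:} {\em It suffices to find a universal sentence whose infinite $\subseteq$-maximal models have exactly the sizes in $S$.} Write the formulas $\theta$ using negation and countable disjunction. Take a symbol for the truth value of each relation, of equality, and of each non-atomic subformula. For each disjunction take one more symbol, to have value $j+1$ if the $j$th disjunct is the first true one, and $0$ if none is true. That these symbols have their intended values, and that each $\theta$ is always true, can be said by prohibitions, since each condition compares at most two values. The legal colorings of $I$ then correspond bijectively to the models with universe $I$, and the correspondence commutes with restriction.

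{\bf Step 2:} {\em The sentence.} Let $\sigma,\sigma',\psi$ define $S$ as in Definition~\ref{twoconds}. Adding to $\sigma'$ relations for subformulas and Skolem relations, we may assume that $\psi$ is
$$\psi_0\wedge\bigwedge_{j<\omega}\forall\bar x\exists y\,G_j(\bar x,y),$$
with $\psi_0$ universal and $G_j\in\sigma'-\sigma$. Our vocabulary contains $\sigma$, a unary $P$, a relation $R^+$ with one extra place for each $R\in\sigma'-\sigma$, and an $l$-ary relation $E_{\bar m}$ for each $\bar m\in\omega^l$, $l\geq1$. It also has $\omega$-valued functions $F(b,a)$ and $H_j(q,\bar x,b)$, each represented by a countable partition of the tuples into relations.

Call $h\colon P\to\omega$ {\em permitted} if $E_{h(\bar b)}(\bar b)$ holds for every non-empty tuple $\bar b$ from $P$. The axioms, all universal, are these.
\begin{enumerate}[(i)]
\item For $a\in P$, the function $F(\cdot,a)$ on $P$ is permitted, and its only zero is $a$.
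\item For $q\notin P$, the set $P$ with the relations of $\sigma$ and the relations $R^+(q,\cdot)$ satisfies $\psi_0$. For $\bar x$ from $P$ and $j<\omega$, the function $H_j(q,\bar x,\cdot)$ on $P$ is permitted, and each of its zeros $b$ satisfies $G_j^+(q,\bar x,b)$.
\end{enumerate}

{\bf Step 3:} {\em Its maximal models.} Take a model with infinite universe $I$, where $|I|\notin S$. If some $q$ lies outside $P$, we can add a copy of $q$. If $P=I$, the $\sigma$-reduct expands to a model of $\psi$. Add a point $q\notin P$ and let the $R^+(q,\cdot)$ be this expansion. Let $H_j(q,\bar x,\cdot)$ be $F(\cdot,a)$ for some $a$ with $G_j(\bar x,a)$. In either case the model is not maximal.

Now let $|I|\in S$. Put $P=I$, choose a $\sigma$-structure with no expansion to a model of $\psi$, and take $F$ from Lemma~\ref{matrix}.1. Let $E_{\bar m}(\bar b)$ hold just when some column of $F$ has the values $\bar m$ at $\bar b$. Interpret the remaining symbols arbitrarily. In any extension, a permitted function restricts on $I$ to a column, so it has a zero in $I$. By (i) there is therefore no new point in $P$. By (ii) a new point outside $P$ would give, on restriction to $I$, an expansion satisfying $\psi$. So the model is maximal. $\qed_{\ref{color}}$

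\subsection{The Complete Sentence of a system of equations}\label{sentence}
\setcounter{theorem}{0}

Let $V$ be the vector space over $\FF$ with basis $\{\bb_c:1\leq c<\omega\}$. For $\FF$-valued functions $X$ on $I^k$ and $Y$ on $I^l$, put $(X\otimes Y)(z,z')=X(z)Y(z')$.

\begin{definition}\label{system}
A {\em system} $\Sigma$ consists of countably many symbols, each with a finite arity and a finite {\em dimension} at least $n+2$, and countably many schemes. A {\em form} of dimension $k\geq1$ is an expression
$$\epsilon+\ell_1\alpha_1(\bar u_1)+\cdots+\ell_q\alpha_q(\bar u_q),$$
where $q\geq0$, $\epsilon\in\FF$, the $\ell_j\colon V\to\FF$ are linear, the $\alpha_j$ are symbols of dimension $k$, and the $\bar u_j$ are tuples of variables. A {\em scheme} is an expression $A\otimes B+C$, where $A,B,C$ are forms of dimensions $k$, $l$ and $K=k+l\geq n+3$.

Let $I$ be an infinite set. An {\em unknown} over $I$ is an expression $v=\alpha(\bar a)$ with $\bar a$ from $I$; its dimension $k_v$ is that of $\alpha$. An {\em equation} $e$ over $I$ is a scheme together with a substitution of distinct elements of $I$ for its variables. The elements of $I$ involved are the {\em parameters} of $v$ or $e$.
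\end{definition}

A family $x$ of functions $x_v\colon I^{k_v}\to V$ gives each form $A$ of dimension $k$ in an equation a value $A[x]\colon I^k\to\FF$, computed pointwise.

\begin{definition}\label{solution}
A {\em solution} over $I$ is a pair $p=(x,y)$, where $x$ is such a family and, for each equation $e=A\otimes B+C$, the $y_{e,i}\colon I^K\to\FF$ are $i$-finite functions with
\begin{equation}\label{eq}
A[x]\otimes B[x]+C[x]=\sum_{i<K}y_{e,i}.
\end{equation}
Its {\em entries} are the values $x_v(z)$ and the restrictions $y_{e,i}\res L$ to $i$-lines $L$. We name lines and planes by their directions and fixed coordinates, and identify a finitely supported function with its non-zero part.

A solution $p'=(x',y')$ over $I'\supseteq I$ {\em extends} $p$ if it agrees with $p$ on all the entries of $p$. We call $p$ {\em maximal} if it has no extension to a larger set.
\end{definition}

Thus $x$ can be completed to a solution just when every left side of (\ref{eq}) has null support. The definition of extension requires that $y'_{e,i}(z)=0$ when $e$ is over $I$ and $z_i$ is the only coordinate of $z$ outside $I$. An extension can be restricted to any intermediate set, so maximality can again be tested by adding one point.

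We next describe the transformations by which solutions will be identified.

\begin{definition}\label{gauge}
A {\em gauge} over $I$ is a pair $\gamma=(g,h)$. Here $g$ consists of $i$-finite functions $g_{v,i}\colon I^{k_v}\to V$, for each unknown $v$ and $i<k_v$. And $h$ consists of $ij$-finite functions $h_{e,ij}=h_{e,ji}\colon I^K\to\FF$, for each equation $e$ and distinct $i,j$ below its dimension $K$.

For a form $A$, let $A_i[g]$ be the value of $A$, without its constant term, at the family $(g_{v,i})_v$. Define $\gamma\cdot(x,y)=(x',y')$ by
\begin{align*}
x'_v&=x_v+\textstyle\sum_i g_{v,i},\\
y'_{e,i}&=y_{e,i}+A_i[g]\otimes B[x]+C_i[g]+\textstyle\sum_{j\neq i}h_{e,ij}&&(i<k),\\
y'_{e,i}&=y_{e,i}+A[x']\otimes B_{i-k}[g]+C_i[g]+\textstyle\sum_{j\neq i}h_{e,ij}&&(k\leq i<K),
\end{align*}
where $e=A\otimes B+C$ and $k$ is the dimension of $A$.
\end{definition}

Each $y'_{e,i}$ is $i$-finite. Since $A[x']=A[x]+\sum_iA_i[g]$, and likewise for $B$ and $C$, summing over $i$ shows that (\ref{eq}) is preserved at each point. If we apply $(g,h)$ and then $(\tilde g,\tilde h)$, the result differs from that of $(\tilde g+g,\tilde h+h)$ by $\sum_jA_i[\tilde g]\otimes B_j[g]$ in $y_{e,i}$ for $i<k$, and by $\sum_iA_i[\tilde g]\otimes B_j[g]$ in $y_{e,k+j}$ for $j<l$. So we put
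$$(\tilde g,\tilde h)(g,h)=(\tilde g+g,\ \tilde h+h+\beta(\tilde g,g)),$$
where the component of $\beta(\tilde g,g)$ at $e$ and the pair $\{i,k+j\}$ is $A_i[\tilde g]\otimes B_j[g]$ for $i<k$ and $j<l$, and its other components are zero. This function has finite support on each plane in the directions $i,k+j$. As $\beta$ is bilinear, the gauges form a group, and this group acts on the solutions.

\begin{lemma}\label{trans}
If $|I|\leq\aleph_n$, the gauges act transitively on the solutions over $I$.
\end{lemma}

Proof. By Corollary~\ref{vanish}.1, a gauge $(g,0)$ makes the $x$-parts of two given solutions equal. For each $e$, the differences of the $y_{e,i}$ then have sum zero. By Corollary~\ref{vanish}.2, a gauge $(0,h)$ removes them. $\qed_{\ref{trans}}$

\medskip
To turn orbits into structures we cut the action into finite parts. List the symbols and schemes in type at most $\omega$, with each scheme after the symbols occurring in it.

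\begin{notation}
A {\em line site} is a pair $(v,L)$, with $L$ a line in $I^{k_v}$. A {\em plane site} is a pair $(e,P)$, with $P$ a plane in $I^K$ for $K$ the dimension of $e$. So a gauge is an arbitrary choice of a finitely supported function at each site.

A {\em window} is a pair $s=(J,m)$ with $J\subseteq I$ finite and $m<\omega$. Windows are directed by the coordinatewise order. An unknown or equation is {\em in} $s$ if it comes from the first $m$ items of the list and its parameters lie in $J$. A site or entry is in $s$ if its unknown or equation is, and the parameters of its line or plane, or the coordinates of its point, lie in $J$. Each window has finitely many sites and entries.

Let $\Gamma_s$ be the set of restrictions of gauges to the sites in $s$. Let $\Sol_s$ be the set of assignments of values to the entries in $s$ that satisfy (\ref{eq}) on $J^K$ for each $e$ in $s$.
\end{notation}

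A plane in the directions $i,k+j$ is a product $L\times L'$ of two lines. On it, $\beta(\tilde g,g)$ depends only on $\tilde g$ at the sites $(v,L)$ with $v$ in $A$, and on $g$ at the sites $(v,L')$ with $v$ in $B$. Hence $\Gamma_s$ is a group, and restriction $\Gamma_{s'}\to\Gamma_s$ is a surjective homomorphism for $s\leq s'$. Similarly, the formulas of Definition~\ref{gauge} compute each new entry in $s$ from entries and sites in $s$. So $\Gamma_s$ acts on $\Sol_s$, compatibly with restriction.

Windows and the members of $\Gamma_s$ and $\Sol_s$ are finite objects. We regard them as elements of $\HF(I)$, the hereditarily finite sets over the set $I$ of atoms, together with those atoms.

\begin{definition}\label{class}
A member of $\bK_\Sigma$ is, up to isomorphism, a two sorted structure of the following kind. The first sort is $\HF(I)$ for an infinite $I$, with a predicate for $I$, membership, the constant $\emptyset$ and the operation $a\cup\{b\}$. The second sort has a map onto the set of windows, with fibers $T_s$, and carries:
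\begin{enumerate}
\item a free and transitive left action of $\Gamma_s$ on $T_s$;
\item equivariant restriction maps $T_{s'}\to T_s$ for $s\leq s'$, forming an inverse system;
\item equivariant maps $\rho\colon T_s\to\Sol_s$ that commute with restriction.
\end{enumerate}
Each of these three families is named by one relation symbol, with the windows as arguments.
\end{definition}

The class $\bK_\Sigma$ is defined by a sentence $\phi_\Sigma$ of $L_{\omega_1,\omega}$. Indeed, every tuple from $\HF(I)$ is the value of one of countably many tuples of terms at distinct atoms. The relations on $\HF(I)$ used above (membership in $\Gamma_s$, the product, the action on $\Sol_s$, and so on) hold or fail according to those terms alone. So they are defined by countable disjunctions.

For a solution $p$ over $I$, let $M(p)\in\bK_\Sigma$ have $T_s$ a copy of $\Gamma_s$, acted on by left multiplication, and $\rho(\delta)=\delta\cdot(p\res s)$. It has cardinality $|I|$. For every gauge $\gamma$, the identity on $\HF(I)$ and the maps $\delta\mapsto\delta\,(\gamma\res s)$ give an isomorphism
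\begin{equation}\label{iso}
M(\gamma\cdot p)\cong M(p).
\end{equation}

\begin{lemma}\label{present}
Every member of $\bK_\Sigma$ is isomorphic to some $M(p)$. If $p'$ extends $p$ then $M(p)\subseteq M(p')$. Conversely, every extension of $M(p)$ in $\bK_\Sigma$ is isomorphic over $M(p)$ to $M(p')$ for some $p'$ extending $p$.
\end{lemma}

Proof. A {\em section} of $N\in\bK_\Sigma$ is a choice of points $t_s\in T_s$, for all $s$, compatible with restriction. We claim that any compatible choice on a directed, possibly empty, set of windows extends to a section.

Let $\xi$ be a line site. Evaluation at $\xi$ is a homomorphism on each $\Gamma_s$ with $\xi$ in $s$. For $t\in T_s$ and $t'\in T_{s'}$, with $\xi$ in both windows, say that $t$ and $t'$ {\em agree at $\xi$} if they have lifts to a common $T_{s''}$ that differ by a group element vanishing at $\xi$. Lifts exist, and two lifts of $t$ differ by an element vanishing on all the sites in $s$. So the choice of lifts does not matter, and agreement at $\xi$ is an equivalence relation. Each class meets every $T_s$ with $\xi$ in $s$.

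Choose one class for each line site, taking the class of the prescribed points if the site is in a prescribed window. Let $T'_s$ be the set of points of $T_s$ that lie in the chosen class for every line site in $s$. The values of a gauge at different sites are independent, so $T'_s$ is a single orbit of the subgroup $\{(0,h)\}$ of $\Gamma_s$. Restriction maps $T'_{s'}$ onto $T'_s$. On these subgroups, evaluation at a plane site is a homomorphism. So we can repeat the argument with the $T'_s$ and the plane sites. This leaves one point in each $T_s$ and proves the claim.

Given a section, the $\rho(t_s)$ fit together into a solution $p'$, and $\delta\mapsto\delta t_s$ gives an isomorphism $M(p')\cong N$. This proves the first assertion, and the second is clear. For the third, let $M(p)\subseteq N$. The inclusion of the first sorts is the natural one, since $\HF(I)$ is generated by its atoms. Extend the section of $M(p)$ formed by the identity elements to a section of $N$. The resulting $p'$ extends $p$, and the isomorphism fixes $M(p)$. $\qed_{\ref{present}}$

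\begin{theorem}\label{complete}
Suppose $\Sigma$ has a solution over every infinite set. Then:
\begin{enumerate}
\item $\phi_\Sigma$ is complete, is categorical in $\aleph_0,\ldots,\aleph_n$, and has arbitrarily large models;
\item if $M\subseteq N$ are models of $\phi_\Sigma$ then $M\prec_{\infty,\omega}N$;
\item $\kappa\in\Max(\phi_\Sigma)$ if and only if there is a maximal solution over a set of size $\kappa$.
\end{enumerate}
\end{theorem}

Proof. Part 1) follows from Lemmas~\ref{trans} and \ref{present} and the isomorphism (\ref{iso}). Part 3) follows from 2) and Lemma~\ref{present}.

For 2), fix a finite tuple $\bar c$ in $M$. As $\phi_\Sigma$ is complete, there are countable $M_0\prec_{\infty,\omega}M$ and $N_0\prec_{\infty,\omega}N$ with $\bar c$ in $M_0\subseteq N_0$. It suffices to find an isomorphism $M_0\cong N_0$ fixing $\bar c$. By Lemma~\ref{present} we may assume $M_0=M(p)$ and $N_0=M(p')$, where $p'$ extends $p$ and the underlying sets $I\subseteq I'$ are countable.

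Take a window $s=(J,m)$ above the windows of all members of $\bar c$ in the second sort. Choose a bijection $\iota\colon I\to I'$ fixing the finitely many atoms involved in $s$, $\bar c$ and $p\res s$. It induces an isomorphism $M(p)\cong M(\iota p)$ fixing $\bar c$. Also $\iota p$ and $p'$ agree on the entries in $s$.

Now repeat the proof of Lemma~\ref{trans} for $\iota p$ and $p'$, using Corollary~\ref{vanish}.3 for the unknowns and equations in $s$. The gauge $(g,0)$ can be chosen to vanish on the sites in $s$. It then changes no entry in $s$, so $(0,h)$ can also be chosen to vanish on those sites. The isomorphism (\ref{iso}) given by their product fixes $\bar c$. $\qed_{\ref{complete}}$

\subsection{Constructing maximal models in the prescribed cardinals}\label{construct}
\setcounter{theorem}{0}

It remains to find a system whose maximal solutions have exactly the sizes in $S$. We identify an $\FF$-valued function with its support, so that $\otimes$ is Cartesian product. For $c\geq1$ let $\pi_c\colon V\to\FF$ give the coefficient of $\bb_c$, and let $\pi_0$ give the sum of all the coefficients. Put $\bb_0=0$. Fix
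$$k=n+2,\qquad r=9^k.$$
One system will handle the members of $S$ from $\aleph_{kr}$ on. The finitely many smaller ones are treated individually.

\begin{lemma}\label{single}
For $n<m<\omega$ there is a system $\Sigma_m$, for which zero is a solution, that has a maximal solution over $I$ if and only if $|I|=\aleph_m$.
\end{lemma}

Proof. Take one symbol $\alpha$, of arity $0$ and dimension $m+1$, and one scheme $\pi_0\alpha\otimes1+0$, where the constant form $1$ has dimension $1$. With $X=\pi_0x_\alpha$, equation (\ref{eq}) reads $X\times I=\sum_{i\leq m+1}y_i$.

If $|I|=\aleph_m$, then $I^{m+2}$ is null, so there is a solution with $X=I^{m+1}$. Suppose it had an extension with a new point $b$. For $z\in I^{m+1}$ we would have $y'_{m+1}(z,b)=0$, and so $\sum_{i\leq m}y'_i(z,b)=1$. Then $I^{m+1}$ would be null, contrary to Fact~\ref{kur}.

If $|I|\neq\aleph_m$, then $X$ is null in every solution. This is Fact~\ref{kur} for $|I|<\aleph_m$ and Lemma~\ref{cancel} for $|I|\geq\aleph_{m+1}$. So a gauge carries the solution to one with $X=\emptyset$, and that solution extends by zero to any larger set. By (\ref{iso}) and Lemma~\ref{present}, gauges preserve maximality. $\qed_{\ref{single}}$

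\medskip
We first observe that schemes can express that a product is $\sigma$-null. Let $A_1,\ldots,A_j$, $j\geq2$, be forms of dimension $k$ with zero constant term, and let $\bar u$ list their variables. To {\em require that $A_1\times\cdots\times A_j$ be $\sigma$-null} means to add new auxiliary symbols $\eta_i$ of dimension $ik$, for $2\leq i\leq j$, and the schemes
\begin{gather*}
A_1\otimes A_2+\pi_0\eta_2(\bar u),\qquad
\pi_0\eta_{i-1}(\bar u)\otimes A_i+\pi_0\eta_i(\bar u)\quad(2<i\leq j),\\
0\otimes0+\pi_c\eta_j(\bar u)\quad(1\leq c<\omega).
\end{gather*}

Fix a substitution for $\bar u$. In a solution, the product differs from the value of $\pi_0\eta_j$ by a null set, and that value is covered by the null values of the $\pi_c\eta_j$. So the product is $\sigma$-null. Conversely, suppose the product is a disjoint union of null sets $E_c$, $c\geq1$. Give $\eta_j$ the value $\bb_c$ on $E_c$. For $i<j$, give $\eta_i$ the value $\bb_1$ on the product of the first $i$ factors. Let them be zero elsewhere. Then all the left sides are null, so suitable $y$'s exist. Different instances of a requirement share no auxiliary unknowns, so these choices can be made independently.

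\begin{construction}[Requirements]\label{req}
Take the coloring problem of Lemma~\ref{color}. The system $\Sigma_\infty$ has the symbols of that problem and one more symbol $w$ of arity $0$, all of dimension $k$. So each cell is an unknown. For $v=\alpha(\bar u)$, with $\alpha$ a symbol of the coloring problem and $\bar u$ any tuple of variables of the right length, consider the forms
$$Z=\pi_0w,\qquad X_{v,0}=\pi_0w+\pi_0v,\qquad X_{v,c}=\pi_cv\quad(c\geq1).$$
We require that the following be $\sigma$-null:
\begin{enumerate}[(a)]
\item $X_{v,c}\times X_{v,d}$, whenever $c\neq d$;
\item $X_{v,c}\times X_{v',c'}\times Z^{r-2}$, for each prohibition $\neg(v=c\wedge v'=c')$.
\end{enumerate}
\end{construction}

We use the same letters for the values of these forms, which are subsets of $I^k$. Think of $Z$ as a set of voters and of $X_{v,c}$ as those who give the cell $v$ the color $c$. For fixed $v$, each $z\in I^k$ lies in finitely many $X_{v,c}$, and their number is odd just when $z\in Z$. Therefore
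\begin{equation}\label{parity}
Z\subseteq\bigcup_cX_{v,c}\qquad\text{and}\qquad X_{v,c}\subseteq Z\cup\bigcup_{d\neq c}X_{v,d}.
\end{equation}
To {\em paint $v$ with $c$} is to let $x_v$ be $\bb_c$ on $Z$ and zero elsewhere. This makes $X_{v,c}=Z$ and $X_{v,d}=\emptyset$ for $d\neq c$.

\begin{claim}\label{decode}
For each solution of $\Sigma_\infty$ over $I$ there is a coloring $\chi$ of $I$ such that $X_{v,c}\times Z^{r-1}$ is $\sigma$-null whenever $c\neq\chi(v)$. If $Z^r$ is not $\sigma$-null, then $\chi$ is legal.
\end{claim}

Proof. By (a) and Lemma~\ref{prime}, there is at most one $c$ for which $X_{v,c}^r$ is not $\sigma$-null. Let $\chi(v)$ be this $c$, or $0$ if there is none. Let $c\neq\chi(v)$. By (\ref{parity}), $X_{v,c}\times Z^{r-1}$ is covered by the countably many sets $X_{v,c}\times X_{v,c_2}\times\cdots\times X_{v,c_r}$. Such a set is $\sigma$-null by (a) if some $c_i\neq c$, and by the choice of $\chi(v)$ otherwise.

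Suppose $\chi$ violates an instance $\neg(v=c\wedge v'=c')$ of a prohibition. By (\ref{parity}), $Z^r$ is covered by the set in (b), the sets $X_{v,d}\times Z^{r-1}$ with $d\neq c$, and the sets $Z\times X_{v',d}\times Z^{r-2}$ with $d\neq c'$. So $Z^r$ is $\sigma$-null. $\qed_{\ref{decode}}$

\begin{claim}\label{getmax}
If $|I|\in S$ and $|I|\geq\aleph_{kr}$, then $\Sigma_\infty$ has a maximal solution over $I$.
\end{claim}

Proof. Let $\chi$ be a maximal legal coloring of $I$. Let $x_w$ be constantly $\bb_1$, so that $Z=I^k$, and paint each cell $v$ with $\chi(v)$. All the products in (a) and (b) are empty, so this can be completed to a solution.

Suppose it extends to a solution over $I'\supsetneq I$, with sets $Z'$ and $X'_{v,c}$. Let $\chi'$ be the coloring of $I'$ from Claim~\ref{decode}. By Fact~\ref{kur}, $I^{kr}$ is not $\sigma$-null. It is contained in $(Z')^r$, so $\chi'$ is legal. For each cell $v$ over $I$ it is contained in $X'_{v,\chi(v)}\times(Z')^{r-1}$, so $\chi'(v)=\chi(v)$. This contradicts the maximality of $\chi$. $\qed_{\ref{getmax}}$

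\begin{claim}\label{nomax}
If $|I|\notin S$ or $|I|<\aleph_{kr}$, then no solution of $\Sigma_\infty$ over $I$ is maximal.
\end{claim}

Proof. Fix a solution, take $\chi$ from Claim~\ref{decode}, and let $I'$ be $I$ with one new point. If $Z^r$ is not $\sigma$-null, then $\chi$ is legal and $|I|\geq\aleph_{kr}$. So $|I|\notin S$, and $\chi$ extends to a legal coloring $\chi'$ of $I'$. If $Z^r$ is $\sigma$-null, let $\chi'$ be any coloring of $I'$ extending $\chi$. Note that in this second case (\ref{parity}) makes $X_{v,c}\times Z^{r-1}$ $\sigma$-null for $c=\chi(v)$ as well.

Extend all the old functions $x_v$ and $y_{e,i}$ by zero. Since every form in $\Sigma_\infty$ has zero constant term, the old equations hold over $I'$. The old entries and the set $Z$ are unchanged. Paint each new cell $v$ with $\chi'(v)$. Now for every cell $v$, old or new, $X_{v,c}\times Z^{r-1}$ is $\sigma$-null if either $c\neq\chi'(v)$ or $Z^r$ is $\sigma$-null.

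We must check that the products in the new instances of (a) and (b) are $\sigma$-null. A new instance of (a) concerns a new cell, so its product is empty. In a new instance of (b) one of the two cells is new; by symmetry say it is $v'$. The product is empty unless $c'=\chi'(v')$, and then it equals $X_{v,c}\times Z^{r-1}$. If $Z^r$ is $\sigma$-null we are done. Otherwise $\chi'$ is legal, so $c\neq\chi'(v)$ and we are again done.

Hence the new auxiliary unknowns and the new $y$'s can be chosen to give a solution over $I'$ extending the given one. $\qed_{\ref{nomax}}$

\medskip
For $\omega$-stability we use the following theorem of ZFC.

\begin{fact}[Baldwin, Laskowski and Shelah {\cite[Theorem 1.1]{BLS}}]\label{stab}
A complete sentence that is $\aleph_1$-categorical and has a model of size $(2^{\aleph_0})^+$ is $\omega$-stable.
\end{fact}

Proof of Theorem~\ref{main}. Lemma~\ref{nec} shows that 1) implies 2). Assume 2), and let $\Sigma$ be the disjoint union of $\Sigma_\infty$ and the systems $\Sigma_m$ for those $m<kr$ with $\aleph_m\in S$. Zero is a solution over every infinite set. A solution of $\Sigma$ consists of a solution of each component, and it extends by one point if and only if each of these does. By Lemma~\ref{single} and Claims~\ref{getmax} and \ref{nomax}, there is a maximal solution over $I$ if and only if $|I|\in S$. Theorem~\ref{complete} and Fact~\ref{stab} show that $\phi_\Sigma$ has all the required properties. $\qed_{\ref{main}}$

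\section{Hanf Number for Extendibility under Categoricity}\label{hanf}
\setcounter{theorem}{0}

The largest class allowed by Theorem~\ref{main} gives the following form of the theorem of Baldwin and Shelah.

\begin{corollary}\label{largest}
For each $n\geq1$ there is an $\omega$-stable complete sentence $\phi_n$, categorical in $\aleph_0,\ldots,\aleph_n$ and with arbitrarily large models, such that
$$\Max(\phi_n)=\{\kappa\in\Mscr:\kappa>\aleph_n\}.$$
Thus $\phi_n$ has a maximal model in every $\kappa>\aleph_n$ in which any complete sentence has one. In particular it has a maximal model of size $2^\lambda$ whenever $\aleph_n\leq\lambda<\mu$, and none of size at least $\mu$.
\end{corollary}

Proof. A cardinal $\kappa$ lies in the displayed class just when it carries an $F$ as in Lemma~\ref{matrix}.1 and the set of its $(n+2)$-tuples is not a union of $i$-finite sets, $i<n+2$. This is a $\Sigma^1_2$ condition. Apply Theorem~\ref{main} and Lemmas~\ref{nec} and \ref{matrix}.2. $\qed_{\ref{largest}}$

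\medskip
The dependence on $n$ cannot be removed in ZFC. By the theorem of Shelah quoted in Section~\ref{context}, under GCH a complete sentence categorical in every $\aleph_n$ has no maximal model.

\begin{corollary}\label{classify}
\begin{enumerate}
\item The classes $\Max(\phi)$, for $\phi$ complete, are exactly $\{\aleph_0\}$ and the $\Sigma^1_2$ subclasses of $\Mscr-\{\aleph_0\}$.
\item The classes $\Max(\phi)$, for $\phi$ complete and $\omega$-stable with an uncountable model, are exactly the $\Sigma^1_2$ subclasses of $\Mscr-\{\aleph_0,\aleph_1\}$.
\end{enumerate}
\end{corollary}

Proof. The countable model of a complete sentence is maximal if and only if there is no uncountable model, as happens for the Scott sentence of $(\omega,<)$. So 1) is the case $n=0$ of Theorem~\ref{main}. For 2), use the case $n=1$, Lemma~\ref{nec}, and the known fact that an $\omega$-stable complete sentence has no maximal model of size $\aleph_1$ (see the proof of \cite[19.26]{Bal}, or \cite{BLS}). $\qed_{\ref{classify}}$

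\begin{example}
Baldwin and Souldatos \cite{BSo} ask whether, in the absence of measurable cardinals, a maximal model of size at least $\beth_{\omega_1}$ implies arbitrarily large maximal models. It does not, even under our structural hypotheses. Being isomorphic to $(V_{\omega_1+1},\in)$ is a $\Sigma^1_2$ property of a binary relation, and $\beth_{\omega_1+1}\in\Mscr$ by Lemma~\ref{matrix}.2. So for each $n\geq1$ there is an $\omega$-stable complete sentence $\phi$, categorical up to $\aleph_n$ and with arbitrarily large models, such that $\Max(\phi)=\{\beth_{\omega_1+1}\}$.
\end{example}

Our sentences are $\omega$-stable in the sense appropriate to atomic classes, but their first order theories are unstable because of the sort $\HF(I)$. We leave open whether a countable stable first order theory can have maximal atomic models cofinally in the first measurable cardinal.

\end{document}
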